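\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HL}{\mathcal{H}^{\mathcal{L}}_{d,g,r}}
\DeclareMathOperator{\codim}{codim}

\title[Hilbert scheme of linearly normal curves]{Existence and reducibility of the Hilbert scheme of linearly normal curves with arbitrary index of speciality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\HL$ be the union of the components of the Hilbert scheme of smooth, irreducible, non-degenerate curves of degree $d$ and genus $g$ in $\PP^r$ whose general member is linearly normal, and let $\alpha=g-d+r$. We find all triples with $r\ge3$ and $d\ge g-1$ for which $\HL\ne\emptyset$. Such a list was known for $\alpha\le5$. We also show that, for all $\alpha\ge4$ and $r\ge5$, the scheme $\HL$ is reducible when $r+3\alpha-2\le g\le(\alpha-1)(r-2)+6$. The lower bound is sharp for $r\ge3\alpha$.
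\end{abstract}
\maketitle

\section{Overview and preliminaries}

We work over $\mathbb C$. For $r\ge3$, consider the Hilbert scheme of smooth, irreducible, non-degenerate curves of degree $d$ and genus $g$ in $\PP^r$. Let $\HL$ be the union of its components whose general member is linearly normal. Linear normality is an open condition, so $\HL\neq\emptyset$ as soon as one linearly normal curve exists. The number $\alpha=g-d+r$ is the \emph{index of speciality}. The scheme $\HL$ is empty for $\alpha<0$, and it is non-empty and irreducible for $\alpha=0$.

Continuing \cite{BFK}, Keem settled existence and irreducibility for $\alpha\le3$. His main case reads as follows.

\begin{thm}[Keem \cite{K1}]\label{keem}
Let $\alpha=3$ and $r\ge5$. Then $\HL\ne\emptyset$ exactly when $g\ge r+5$, except that it is empty for $g=r+6$, $r\ge10$. It is reducible exactly when $r+7\le g\le2r+2$ or $(d,g,r)=(12,10,5)$.
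\end{thm}

He then solved the existence problem for $\alpha=4$ in \cite{K2} and for $\alpha=5$ in \cite{K3}, and decided irreducibility in a number of cases of low genus. The paper \cite{K3} also constructs curves with $d\ge g+1$ and arbitrary $\alpha$, under a restriction on the genus. Other existence results for linearly normal curves, mostly for small $r$, are in \cite{DP,Pa1,BCG}.

Our first theorem solves the existence problem in the whole range $d\ge g-1$, that is, $\alpha\le r+1$. We write $\mathbb N=\{0,1,2,\dots\}$.

\begin{thm}\label{A}
Let $r\ge3$ and $1\le\alpha\le r+1$, and put $x=g-r-2\alpha+1$. Then $\HL\ne\emptyset$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $x\ge\alpha-1$;
\item[(b)] $3x\ge r-5$, or else $\alpha=r+1$ and $3x\ge r-8$;
\item[(c)] $x\in3\mathbb N$;
\item[(d)] $2g-3(r+\alpha-1)\in8\mathbb N$;
\item[(e)] $(d,g,r)=(21,15,9)$.
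\end{enumerate}
\end{thm}

For fixed $\alpha$ and $g-r$, the admissible values of $r$ need not form an interval. For example, if $\alpha=7$ and $g=r+14$, then $\HL$ is non-empty for $r=8$ and $r=10$, and empty for $r=9$.

The second theorem extends the range $r+7\le g\le 2r+2$ of Theorem \ref{keem} to every index of speciality. Part (i) does not assume $d\ge g-1$.

\begin{thm}\label{B}
Let $\alpha\ge4$ and $r\ge5$.
\begin{enumerate}
\item[(i)] $\HL$ is reducible whenever $r+3\alpha-2\le g\le(\alpha-1)(r-2)+6$.
\item[(ii)] If $r\ge3\alpha$ and $g<r+3\alpha-2$, then $\HL$ is empty or irreducible.
\end{enumerate}
\end{thm}

We do not solve the existence problem for $d<g-1$. Nor do we decide irreducibility outside the ranges of Theorem \ref{B}. In particular, we do not prove that the upper bound in (i) is sharp.

Section 2 constructs the curves of Theorem \ref{A}. Section 3 proves a statement of Castelnuovo type, which Section 4 uses to exclude all other triples. Section 5 proves Theorem \ref{B}.

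Throughout we put $s=\alpha-1$. On a linearly normal curve $C\subset\PP^r$ we write $L=\OO_C(1)$ and $M=K_C-L$, so that $h^0(M)=s+1$. Then
\begin{equation}\label{num}
\begin{gathered}
g=r+2s+x+1,\qquad d=2r+s+x,\qquad \deg M=3s+x,\\
2g-3(r+s)=s+2x+2-r.
\end{gathered}
\end{equation}
We use general and uniform position and Castelnuovo's genus estimate \cite[Ch.~III]{ACGH}, together with the following two theorems.

\begin{thm}[{\cite[Theorems 2 and 3.1]{CJLLV}}]\label{HBN}
Let $a_1\le\dots\le a_k$ be integers with $\sum_{i<l}\max(0,a_l-a_i-1)\le g$. A general cover $f:C\to\PP^1$ of degree $k$ and genus $g$ has line bundles $L$ with $f_*L=\bigoplus\OO(a_i)$. If $a_{k-2}\ge0$ and $h^0(L)\ge4$, a general such $L$ is very ample.
\end{thm}

\begin{thm}[{Hartshorne \cite{Ha}; see \cite[\S2.3]{CD}}]\label{hart}
Let $H$ be a smooth curve of genus $h$ on a smooth projective surface, with $H^2\ge4h+5$. Then some birational map, which is an isomorphism near $H$, takes $H$ to a section of a ruled surface or to a cubic in $\PP^2$.
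\end{thm}

\section{Existence of $\HL$}

The first construction uses $k$-gonal curves, as in \cite{K1,K3}.

\begin{lem}\label{gonal}
Let $r\ge3$, $s\ge0$, $4\le k\le r+2$ and $x\ge(k-3)s$. A general cover $f:C\to\PP^1$ of degree $k$ and genus $g$ has a very ample line bundle $L$ of degree $d$ with
$$f_*L=\OO(-s-2)\oplus\bigoplus_{i=2}^k\OO(a_i),$$
where $a_i\ge0$, $|a_i-a_l|\le1$ and $\sum(a_i+1)=r+1$. In particular $\HL\ne\emptyset$.
\end{lem}
\begin{proof}
The sum in Theorem \ref{HBN} is $r+1+(k-1)s\le g$. Moreover $h^0(L)=r+1$ and $h^1(L)=s+1$.
\end{proof}

The remaining curves are found on surfaces.

\begin{lem}\label{surf}
Let $L,M$ be line bundles without higher cohomology on a smooth surface $S$. Assume that $L$ is very ample, $h^0(L)=r+1$ and $h^0(M)=s+1$. Then $L$ embeds any smooth connected $C\in|L+M-K_S|$ as a linearly normal curve in $\PP^r$, with index of speciality $s+1$ and degree $2r+2-2\chi(\OO_S)+L\cdot M$.
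\end{lem}
\begin{proof}
Apply Serre duality to $0\to K_S-M\to L\to L|_C\to0$. The degree follows from Riemann--Roch for $L$.
\end{proof}

\begin{prop}\label{exist}
Each of the conditions (a)--(e) of Theorem \ref{A} implies $\HL\ne\emptyset$.
\end{prop}
\begin{proof}
Lemma \ref{gonal} with $k=4$ gives (a), and smooth plane septics embedded by cubics give (e). So assume that $x<s\le r$ and that one of (b), (c), (d) holds. If $x\le0$, then either $x=0$, or $x=-1$ and $r=s$.

\smallskip\noindent\emph{Case 1: $x\le0$, or (b) fails.} Then $x=3h$ or $s+2x+2-r=8h$ for some $h\ge0$, and we may assume that $h=0$ or $r\ge3x+6$. Since $x\ge4h-1$ in the second alternative, we always have $r\ge2h+3$.

On a curve $B$ of genus $h$ take line bundles $N_1,N_2$ whose degrees differ by at most one and have sum $\nu=r-1+2h$. The smaller degree $m$ is at least $2h+1$. Let $\pi:S=\PP(N_1\oplus N_2)\to B$, with tautological bundle $L$. For $k\ge1$, the bundle $kL+\pi^*D$ is very ample if $km+\deg D\ge2h+1$. In particular $L$ is very ample. It has $r+1$ sections and no higher cohomology.

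If $x=3h$, take $M=\pi^*N$ with $\deg N=s+h$. Then $L+M-K_S=3L+\pi^*D$, and
$$3m+\deg D=3m-\nu+s-h+2\ge m.$$

If $s+2x+2-r=8h$, then $s\ge4h$ and $r-s$ is even. Take $M=L-\pi^*N$ with $\deg N=(r-s)/2$. Then $L+M-K_S=4L+\pi^*D$, and
$$4m+\deg D\ge(r+s)/2-1\ge2h+1.$$

In both cases the summands of $\pi_*M$ have degree greater than $2h-2$, and $h^0(M)=s+1$. Also $2h+L\cdot M=s+x$. Lemma \ref{surf} applies.

\smallskip\noindent\emph{Case 2: $x\ge1$ and (b) holds.} We use rational conic bundles, as Ciliberto \cite{Ci} and P\u as\u arescu \cite{Pa2} do. Let $\mathbb F$ be $\mathbb F_0$ for odd $s$ and $\mathbb F_1$ for even $s$, with fibre $F$. It has a base-point-free class $M_0$ with $M_0\cdot F=1$, $M_0^2=s-1$ and $h^0(M_0)=-K\cdot M_0=s+1$. Let $S_n$ be the blow-up of $\mathbb F$ at $n$ general points, with exceptional curves $E_i$. Choose $S=S_n$, $L$ and $M$ as follows.
$$\begin{array}{c|c|c|c}
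&n&L&M\\\hline
r=3,4&8-r&-K&M_0+E_1+\dots+E_{x-1}\\
r=s,\ 6\le r-3x\le8&3x+8-r&-K+xF&L\\
5\le r\le3x+5&3x+5-r&-K+(x-1)F&M_0
\end{array}$$
In each row $\chi(L)=r+1$, $\chi(M)=s+1$ and $L\cdot M=s+x$. For $n\le5$ the bundle $-K$ is very ample, so $L$ is very ample and has no higher cohomology. In the first two rows $M-K$ is base-point-free, so $L+M-K$ is very ample and Lemma \ref{surf} applies.

Consider the last row. The bundle $M_0-K_{\mathbb F}$ embeds $\mathbb F$ in $\PP^{2s+9}$, and $n\le2s+2$. By general position, the span of the $n$ points meets $\mathbb F$, as a scheme, in those points only. So $M-K$ is again base-point-free on $S_n$. It remains to check the conditions on $L$ when $n\ge6$.

Let $\mathcal E$ be the balanced bundle of rank $3$ and degree $r-2$ on $\PP^1$. The tautological class $H$ of $\PP(\mathcal E)$ is very ample. The summands of $\operatorname{Sym}^2\mathcal E\otimes\OO(x-r+3)$ have degree at least $(n-4)/3>0$. Hence $|2H+(x-r+3)F|$ contains a smooth connected conic bundle $S'$. On $S'$ we have $H=-K+(x-1)F$, $K^2=8-n$ and $h^1(H)=h^2(H)=0$.

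Thus $S'$ is the blow-up of some $\mathbb F_e$ at $n$ points in distinct fibres. We can choose the parity of $e$ by choosing which component of one singular fibre to contract. So the fibred surface $S'$ deforms to $S_n$. The vanishing and the very ampleness persist under this deformation.
\end{proof}

\section{Curves lying on many quadrics}

The notation $d,A,B$ is local to this section. We write $h_\Gamma$ for the Hilbert function of $\Gamma$.

\begin{prop}\label{cast}
Let $X\subset\PP^{n+1}$ be an integral, non-degenerate, linearly normal curve of degree $d$. Suppose that its general hyperplane section $\Gamma$ has $h_\Gamma(2)=2n+1+j_0$, where
$$j_0\ge0,\qquad n\ge3j_0+4,\qquad d-h_\Gamma(2)\ge2j_0+2.$$
Then $X$ lies on an irreducible surface of degree at most $n+j_0$.
\end{prop}

This is the part of a conjecture of Eisenbud and Harris \cite{H} that we need. The case $j_0=0$ is due to Castelnuovo, $j_0=1$ to Fano and Eisenbud--Harris, and $j_0=2,3$ to Petrakiev \cite{Pe}, from whom we take the use of symmetric position. Lemmas \ref{stable} and \ref{ratio} adapt Petridis's proof of Pl\"unnecke's inequality \cite{Pt}. For earlier linear versions of such additive arguments see \cite{Le,BSZ}.

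Take $\Gamma$ to be the generic hyperplane section, over an algebraic closure $\Bbbk$ of the function field of the dual projective space. The Galois group $G$ acts semilinearly on the ring $R=\Bbbk^\Gamma$ and induces every permutation of $\Gamma$. For subspaces $S,T\subset R$, let $ST$ be the span of the products. Let $S(-P)$ consist of the elements of $S$ vanishing on $P\subset\Gamma$. Orthogonals refer to the form $\sum_pf(p)f'(p)$.

Call $S$ \emph{symmetric} if it is $G$-stable. Then $\dim S(-P)$ depends only on $|P|$, so any $\dim S$ points impose independent conditions on $S$. Equivalently:
\begin{equation}\label{mds}
\text{a non-zero element of $S^\perp$ is non-zero at more than $\dim S$ points.}
\end{equation}
Dividing by a fixed linear form over $\mathbb C$ identifies the linear forms on $\Gamma$ with a symmetric subspace $V$ of dimension $n+1$.

Consider non-zero symmetric subspaces $A,B,W$, of dimensions $a,b,w$, such that $ABW\subset1^\perp$. Put $j=d+1-a-b-w$. Every non-zero subspace $W'\subset W$ satisfies
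\begin{equation}\label{kn}
\dim AW'\ge a+\dim W'-1.
\end{equation}
Indeed, choose $\dim W'-1$ points imposing independent conditions on $W'$, and a non-zero $\omega\in W'$ vanishing on them. These points impose independent conditions on $AW'$, and $\dim\omega A=a$ by \eqref{mds}. Since $AW\subset B^\perp$, it follows from \eqref{kn} that $j\ge0$.

Among such triples with $V\subset A\cap B$ and $w\ge2j+2$, \emph{fix one with $j$ minimal}, and assume $a\le b$. The triple $(V,V,(VV)^\perp)$ is a candidate, so $j\le j_0$ and $a\ge3j+5$. By minimality $A=(BW)^\perp$ and $B=(AW)^\perp$. In particular $\dim AW=a+w-1+j$.

\begin{lem}\label{stable}
Let $0\ne W'\subset W$ have codimension $c\ge1$. Then $\dim SW/SW'\le2c-1$ for $S=A$ and for $S=B$.
\end{lem}
\begin{proof}
We treat $S=A$; the other case is the same. Put $\varphi(W')=\dim AW'-2\dim W'$. Then
$$\varphi(W'\cap W'')+\varphi(W'+W'')\le\varphi(W')+\varphi(W'').$$
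By \eqref{kn}, a non-zero subspace with $\varphi(W')\le\varphi(W)$ has codimension at most $j$. Any two of these meet non-trivially. Hence the non-zero subspaces minimizing $\varphi$ are closed under intersection. The smallest one, $W^\circ$, is therefore symmetric.

If the lemma fails, then $W^\circ$ has codimension $c^\circ\ge1$ and $\dim AW/AW^\circ\ge2c^\circ$. The triple $(A,(AW^\circ)^\perp,W^\circ)$ is then a candidate whose invariant is at most $j-c^\circ$. This contradicts minimality.
\end{proof}

Choose distinct points $q_0,\dots,q_{a-1}\in\Gamma$, and let $e_0,\dots,e_{a-1}$ be the dual basis of $A$. The group $G$ realizes every permutation of the indices, and the zeros of $e_0$ are exactly $q_1,\dots,q_{a-1}$. Put
$$z_i=\dim\,\langle e_0,\dots,e_i\rangle W\big/\langle e_0,\dots,e_{i-1}\rangle W\qquad(1\le i\le a-1).$$
Evaluation at $q_i$ gives $z_i\ge1$, and symmetry gives $z_{i+1}\le z_i$. Also $\sum(z_i-1)=j$. So the first index $m$ with $z_m=1$ satisfies $m\le j+1$.

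\begin{lem}\label{ratio}
Let $p=q_{a-1}$.
\begin{enumerate}
\item[(i)] There are $\omega,\omega'\in W$ with $e_1\omega=e_0\omega'$ and $\omega(p)\ne0$.
\item[(ii)] There are $f_0,\dots,f_m\in A$ with $e_lf_0=e_0f_l$ for all $l\le m$ and $f_0(p)\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $S=A,B,W$ let
$$S_i=\{v\in S:\ e_lv\in e_0S\text{ for }1\le l\le i\}.$$
Its elements vanish at $q_1,\dots,q_i$. If they all vanish at one $q_k$ with $k>i$, then by symmetry they vanish at all of $q_1,\dots,q_{a-1}$. Hence
\begin{equation}\label{nv}
\codim S_i<\min(\dim S,a-1)\ \Longrightarrow\ S_i\not\subset S(-q_k)\text{ for all }k>i.
\end{equation}
For $S=B$ or $W$ we have $\dim\langle e_0,e_1\rangle S\le\dim AS-(a-2)\le\dim S+j+1$. Multiplication by $e_0$ is injective on $S$ by \eqref{mds}, so $\codim S_1\le j+1$. With \eqref{nv} this proves (i).

Suppose $e_1v=e_0v'$ with $v,v'\in B$, and $e_1\omega=e_0\omega'$ with $\omega,\omega'\in W$. Then $v\omega'-v'\omega\in A^\perp$ is killed by $e_0$, so it is zero by \eqref{mds}. By \eqref{nv}, for each $k\ge2$ there is therefore a scalar $\lambda_{1k}$ such that $v'(q_k)=\lambda_{1k}v(q_k)$ for all such pairs $(v,v')$. Define $\lambda_{lk}$ in the same way from $e_l$, for $k\ne0,l$, and put $\lambda_{0k}=1$.

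Let $\beta_i=\codim B_i$. We claim that, for $1\le i\le m$,
\begin{equation}\label{boot}
\beta_i\le a-2\ \Longrightarrow\ \codim A_i\le i+2j\ \text{ and }\ \beta_i\le i+2j.
\end{equation}

For $l\le i$, define $u_l\in R$ by $u_l(q_k)=\lambda_{lk}$ for $k>i$, and $u_l=e_l$ at the other points of $\Gamma$. Every relation $\sum_{l\le i}e_l\omega_l=0$ with $\omega_l\in W$ implies $\sum u_l\omega_l=0$. To see this at $q_k$, $k>i$, take $v\in B_i$ with $v(q_k)\ne0$ and write $e_lv=e_0v_l$. Then $\sum v_l\omega_l\in A^\perp$ is killed by $e_0$, so it is zero. Now evaluate it at $q_k$.

Put $U_l=\langle u_0,\dots,u_l\rangle$. By what we have just shown, $u_lW'\subset U_{l-1}W$ for a subspace $W'\subset W$ of codimension $z_l<w$. Let $\{S,S'\}=\{A,B\}$. Lemma \ref{stable} gives $\dim U_lS'W/U_{l-1}S'W\le2z_l-1$. Therefore the space
$$(U_iS'W)^\perp=\{f\in R:\ fU_i\subset S\}$$
has dimension at least $\dim S-\sum_{l\le i}(2z_l-1)\ge\dim S-i-2j$.

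Since $e_lu_0=e_0u_l$, multiplication by $u_0$ maps this space into $S_i$. It does so injectively. Indeed, if $fu_0=0$, then $f$ is supported on $q_1,\dots,q_i$. Each $fu_l\in S$ is then zero by \eqref{mds}, and $u_l(q_l)=1$ gives $f=0$. This proves \eqref{boot}.

By symmetry the differences $\beta_{i+1}-\beta_i$ do not increase, so $\beta_{i+1}\le\frac{i+1}i\beta_i$. In particular $\beta_1\le\beta_2\le2j+2\le a-2$. If $2\le i<m$ and $\beta_i\le a-2$, then $i\le j$, and \eqref{boot} yields
$$\beta_{i+1}\le2j+1+i+2j/i\le3j+3\le a-2.$$
So $\beta_m\le a-2$ by induction. Then $\codim A_m\le3j+1$ by \eqref{boot}, and \eqref{nv} gives (ii).
\end{proof}

Call the elements of $\ker(A\otimes W\to R)$ \emph{relations}. They are bilinear equations for a subscheme $Z\subset\PP(A^*)\times\PP(W^*)$ containing $\Gamma$. In this section $\PP$ denotes the space of lines.

\begin{lem}\label{smooth}
The scheme $Z$ is smooth of dimension one at $p=q_{a-1}$, with local parameter $e_0$.
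\end{lem}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the local ring of the ambient space at $p$, and let $J$ be the ideal of $Z$ in that ring. By Lemma \ref{ratio}(i) and symmetry there are relations
$$E_l=e_l\otimes\omega_l-e_0\otimes\omega_l',\qquad\omega_l(p)\ne0\qquad(1\le l\le a-2).$$
Put $J'=(E_1,\dots,E_{a-2})+\mathfrak mJ$.

Let $0\in I\subset\{0,\dots,a-2\}$ with $|I|=m+1$, and choose $f_l\in A$, $l\in I$, as in Lemma \ref{ratio}(ii). Let $Q=\sum_{l\in I}e_l\otimes\eta_l$ be a relation. The element $\sum f_l\eta_l\in B^\perp$ is killed by $e_0$, so it is zero because $a\le b$. Thus $Q^*=\sum f_l\otimes\eta_l$ is a relation too. In the local ring,
$$f_0Q-e_0Q^*=\sum_{l\in I}\eta_l\,(f_0e_l-e_0f_l).$$
Taking $Q=E_l$ shows that $f_0e_l-e_0f_l\in J'$. Since $f_0$ is a unit, every relation $Q$ of this form lies in $J'$.

In any relation $\sum e_l\otimes\eta_l$ we have $\eta_l(q_l)=0$. As $z_m=1$, we also have $e_lW(-q_l)\subset\langle e_0,\dots,e_{m-1}\rangle W$ for $l\ge m$. So the relations are spanned by those just treated and by $w-1$ relations
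$$e_{a-1}\otimes\eta+\sum_{l<m}e_l\otimes\eta_l,$$
where $\eta$ runs through a basis of $W(-p)$. By Nakayama's lemma, these $w-1$ relations and the $E_l$ generate $J$. Their differentials, together with $de_0$, form a basis of the ambient cotangent space.
\end{proof}

\begin{lem}\label{degree}
The union $Y$ of the components of $Z$ that meet $\Gamma$ is an irreducible curve. The pull-back of $\OO(1)$ under $\pi:Y\to\PP(A^*)$ has degree at most $a+j-1$.
\end{lem}
\begin{proof}
By Lemma \ref{smooth} and symmetry, either $Y$ is an irreducible curve, or it is a union of $d$ curves, one through each point of $\Gamma$.

A point $y=(y',y'')\in Z$ gives a rank one tensor $y'\otimes y''$ in $\Lambda=(AW)^*\subset\operatorname{Hom}(W,A^*)$. Call a tuple $(y_i)$ of at most $a-1$ points of $Y$ \emph{good} if:
\begin{enumerate}
\item the $y'_i$ are independent, and so are any $j+2$ or fewer of the $y_i''$;
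\item for $|T|\le j+1$, every element of $\Lambda$ with image in $\langle y'_i:i\in T\rangle$ is a combination of the $y'_i\otimes y''_i$, $i\in T$.
\end{enumerate}
Goodness is an open condition. Tuples of distinct points of $\Gamma$ are good: for (2), note that $A(-T)W$ has codimension $|T|$ in $AW$, because $a-|T|\ge m$.

Suppose the lemma is false. We first show that a general $e\in A$ vanishes on two disjoint good tuples, of lengths $a-1$ and $j+1$.

If $Y$ is irreducible, then $\pi$ is birational onto its image. Indeed, it is unramified at $p$, and $\pi^{-1}\pi(p)=\{p\}$ by (2). The degree is at least $a+j$, so uniform position provides the two tuples.

If $Y$ is reducible, take the product of the components through $q_1,\dots,q_{a-1}$, and send a good tuple in it to the hyperplane that it spans. By Lemma \ref{smooth}, the point $(q_1,\dots,q_{a-1})$ is isolated in its fibre. So this map to $\PP(A)$ is dominant. Apply this to two disjoint sets of $a-1$ components, which exist since $d\ge2a$.

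Call the two tuples $(y_i)$ and $(t_l)$. Their $a+j$ tensors annihilate $eW$, which has codimension $a+j-1$ in $AW$. Hence there is an equality
$$\sum c_i\,y'_i\otimes y''_i=\sum c'_l\,t'_l\otimes t''_l\ne0.$$
The right side has rank at most $j+1$. By (1), the set $T=\{i:c_i\ne0\}$ has at most $j+1$ elements. Comparing images shows that some $t'_l$ lies in $\langle y'_i:i\in T\rangle$. By (2), the tensor $t'_l\otimes t''_l$ is a combination of the $y'_i\otimes y''_i$, $i\in T$. It has rank one, so (1) forces $t_l=y_i$ for some $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cast}]
Since $V\subset A$, a quadric through $\Gamma$ gives a section of $\pi^*\OO(2)$ on $Y$ with at least $d$ zeros. This section is zero, because
$$2(a+j-1)\le a+b+2j-2=d-w+j-1<d.$$
So all quadrics through $\Gamma$ contain the image of $Y$ in $\PP(V^*)$, which is an irreducible curve through $\Gamma$. It follows that the base locus of the quadrics through $X$ has a component of dimension at least two containing $X$. In this component choose an irreducible surface $S\supset X$.

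Linear normality gives $h_S(2)=h_X(2)=n+2+h_\Gamma(2)$. A general codimension two section $\Gamma'$ of $S$ therefore satisfies
$$\min(\deg S,2n-1)\le h_{\Gamma'}(2)\le h_S(2)-(n+2)-(n+1)=n+j_0.$$
As $n+j_0<2n-1$, we obtain $\deg S\le n+j_0$.
\end{proof}

\section{Non-existence outside the list}

Let $E$ be a bundle of rank two and degree $\nu$ on a curve $B$ of genus $h$. A curve in $\PP(E)$ that has degree $k$ over $B$ and tautological degree $e$ has arithmetic genus
\begin{equation}\label{pa}
(k-1)e-\tbinom k2\nu+k(h-1)+1.
\end{equation}

\begin{lem}\label{nonsp}
Let $\pi:C\to B$ have degree $k$, let $N$ be a line bundle on $C$, and let $E\subset\pi_*N$ have rank two, with $h^0(E)=n+2>2h$. Then $h^0(E(b))>h^0(E)$ for all $b\in B$. If $\deg N<k(n+1)$, then $h^1(E)=0$.
\end{lem}
\begin{proof}
We may assume $h^1(E)\ne0$. Let $E'$ be the kernel of a non-zero map $E\to K_B$. Then $h^0(E')\ge n+2-h>h$. So the line bundle $E'$ is non-special, which gives the first claim. Its degree is at least $n+1$, and the non-zero map $\pi^*E'\to N$ gives $\deg N\ge k(n+1)$.
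\end{proof}

\begin{lem}\label{scroll}
Let a complete base-point-free series $|N|$ of degree $e<4(n+1)$ map $C$ birationally onto $X\subset\PP^{n+1}$. Suppose that $X$ satisfies the hypotheses of Proposition \ref{cast} with $j_0=j$, and that $n\ge3j+5$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $n=8$, and $X$ lies on the cubic Veronese image of $\PP^2$.
\item[(ii)] $g\le4(e-1)-10n$.
\item[(iii)] There are a map $\pi:C\to B$ of degree $k\le4$ onto a curve of genus $h\le j$, and a rank two bundle $E$ on $B$ of degree $\nu\ge n+h$, such that $C\to X$ factors through a map $\PP(E)\to\PP^{n+1}$ given by sections of $E$. If $k\ge2$, then $E\subset\pi_*N$ and $h^0(E)=n+2$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $X$ lies on a surface $S$ of degree $\nu\le n+j$. By Castelnuovo's bound, a general hyperplane section of $S$ has arithmetic genus at most $\nu-n\le j$. It thus has fewer than $e$ singular points, so $X\not\subset\operatorname{Sing}S$. Its geometric genus $h$ satisfies $\nu\ge n+h\ge4h+5$.

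Apply Theorem \ref{hart} on a desingularization of $S$. The case of a plane cubic gives (i). In the other case $S$ is the birational image of some $\PP(E)$, over a curve $B$ of genus $h$, with the fibres mapped to lines. The curve $C$ maps birationally onto a curve in $\PP(E)$, of some degree $k$ over $B$. If $k\le4$ we get (iii), the last assertion coming from the completeness of $|N|$.

If $k\ge5$, then \eqref{pa} and $\nu\ge n+h$ give $g\le(k-1)(e-1)-\binom k2n$. This bound decreases in $k$ for $k\ge5$, since $e-1<5n$. So (ii) holds.
\end{proof}

For the rest of this section, $C\subset\PP^r$ is a smooth linearly normal curve with $x<s\le r$. Thus $d<4r$ and $\deg M<4s$. By Riemann--Roch, an effective divisor $D$ imposes
\begin{equation}\label{cond}
\deg D-\bigl(h^0(M+D)-h^0(M)\bigr)
\end{equation}
conditions on $|L|$.

\begin{lem}\label{lines}
Let $\pi:C\to B$ have degree $k$ and collinear general fibres, and let $h$ be the genus of $B$. If $k=3$, then $3$ divides $x$. If $k=4$ and $2h\le r$, then $s+2x+2-r=8h$.
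\end{lem}
\begin{proof}
The sections of $L$ generate a subsheaf $E\subset\pi_*L$ of rank two, and $C$ embeds in $\PP(E)$. With $i=h^1(E)$ we have $\deg E=r-1+2h-i$. Substitute this and \eqref{num} in \eqref{pa}. For $k=3$ we get $x=3h-3i$. For $k=4$ we get $s+2x+2-r=8h-6i$, and $i=0$ by Lemma \ref{nonsp}.
\end{proof}

\begin{lem}\label{resid}
Assume $s\ge2$.
\begin{enumerate}
\item[(i)] If $|M|$ does not define a birational map, then $M=\pi^*N$ for a triple cover $\pi:C\to B$, where $B$ has genus $x/3$.
\item[(ii)] Suppose that $|M|$ defines a birational map, $r>s\ge3$ and $r\ge3x+6$. Let $\Gamma$ be a general hyperplane section of the image, and put $n=s-1$. Then $|\Gamma|-h_\Gamma(2)>n$, and $h_\Gamma(2)=2n+1+j$ with $0\le2j\le s+2x+2-r$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This argument is used in \cite{K1,K3}. Write $M=\pi^*N+\Delta$, where $\Delta$ is the base locus and $\pi:C\to B$, of degree $k\ge2$, maps onto the normalization of the image. Then $h^0(N)=s+1$. From $\deg M<4s$ we get $k\le3$ and $\deg N<2s$. So $N$ is non-special by Clifford's theorem, and $h^0(N+b)=s+2$ for all $b\in B$.

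If $k=2$, take $D=\pi^*b$ in \eqref{cond}. If $k=3$ and $q\in\Delta$, take $D=\pi^*\pi(q)-q$. Either choice contradicts the very ampleness of $L$. Thus $k=3$ and $\Delta=0$, and $3s+x=3(s+g(B))$.

(ii) Put $w=|\Gamma|-h_\Gamma(2)$. We have $h_\Gamma(i+1)\ge\min(|\Gamma|,h_\Gamma(i)+n)$ and $|\Gamma|\le3s+x$. So $w\le2n+2\le3n$, and Castelnuovo's estimate $g\le\sum_{i\ge1}(|\Gamma|-h_\Gamma(i))$ gives
$$r+1\le w+\max(0,w-n)+\max(0,w-2n).$$
Hence $w>n$. Therefore $j\ge0$ and $w\le n+x+2-j$. If $w>2n$, we get $r+1\le3x+6$, contrary to assumption. So $r+1\le2w-n\le n+2x+4-2j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{exist}, it remains to show that a linearly normal curve $C$ for which (a) and (b) fail satisfies (c), (d) or (e). So we have $x<s\le r$ and $r\ge3x+6$, with $r\ge3x+9$ if $r=s$.

Let $\Gamma$ be a general hyperplane section of $C$. Since $d\ge2r$ by Clifford's theorem, $h_\Gamma(2)=2r-1+j$ with $j\ge0$. Then
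$$3r+j\le h^0(2L)=3r+x+h^0(M-L).$$
Hence $j\le x$ if $r>s$, and $j\le x+1$ if $r=s$. In particular $x\ge-1$, so (c) holds whenever $3$ divides $x$.

\smallskip\noindent\emph{Case 1: $r=s$ or $s>2x$.} Then $r-1\ge3j+5$ and $d-h_\Gamma(2)=s+x+1-j\ge2j+2$. So Lemma \ref{scroll} applies to $N=L$.

In case (i) of that lemma, $r=9$ and $C$ is a smooth plane curve. Its degree in the plane is $6,7,8$ or $9$, since $1\le\alpha\le10$. These degrees give (c), (e), (d) and (c) respectively.

Case (ii) gives $3x\ge3r-2s-5\ge r-5$, which is excluded.

In case (iii), $k=1$ would give $g=h<r$. For $k=2$, formula \eqref{pa} would give $s+1=g-d+r\le h\le x+1$. Both are impossible. So $k$ is $3$ or $4$, and Lemma \ref{lines} gives (c) or (d).

\smallskip\noindent\emph{Case 2: $r>s$ and $s\le2x$.} Then $s>x\ge1$. By Lemma \ref{resid}(i), either (c) holds or $|M|$ is birational. Assume the latter. If $s=2$, then $x=1$ and $\deg M=7$. So $g=r+6\le15$, and $r\ge9$ gives (e).

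Let $s\ge3$, and now take $n$ and $j$ as in Lemma \ref{resid}(ii). Then $2j\le s-x-4\le s/2-4$, so $n\ge4j+7$. Thus Lemma \ref{scroll} applies to the moving part of $|M|$. Case (i) does not occur: its proof gives $n=8$ and $j\ge h=1$. Case (ii) gives $r\le3x+5$, which is excluded. So (iii) holds, and $k\ge2$ as before.

By Lemma \ref{nonsp} and \eqref{cond}, a fibre of $\pi$ imposes at most $k-1$ conditions on $|L|$. If $k=4$ it imposes at most two, because then $h^1(E)=0$. As $L$ is very ample, $k$ is $3$ or $4$, and the fibres are collinear in $\PP^r$. Lemma \ref{lines} gives (c) or (d).
\end{proof}

\section{Reducibility and irreducibility of $\HL$}

In this section $s\ge3$ and $r\ge5$. Put $\delta=x-s$. The range of Theorem \ref{B}(i) is
\begin{equation}\label{range}
0\le\delta\le(s-1)(r-5),
\end{equation}
and we assume it in the three lemmas below.

Let $\mathcal P$ be the relative Picard variety of a local universal family of curves, so that $\dim\mathcal P=4g-3$. Let $\mathcal W=\mathcal W^s_{3s+x}\subset\mathcal P$. Through $L\mapsto M=K_C-L$, the linearly normal curves form a dense open subset of $\HL$ that is locally a $\mathrm{PGL}(r+1)$-bundle over an open subset of $\mathcal W$.

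Near $(C,M)$, the scheme $\mathcal W$ is the zero scheme of a map
$$\Phi:\mathcal P\to\operatorname{Hom}(H^0(M),H^1(M))=(H^0(M)\otimes H^0(L))^*.$$
Its differential is the transpose of the map $\mu$ that sends $u\otimes v$ to the product of $v$ with the first jet of $u$; see \cite[Ch.~XXI, \S5]{ACG}. So the tangent space to $\mathcal W$ has dimension $\lambda+\dim\ker\mu$, where
$$\lambda=4g-3-(r+1)(s+1).$$

In Lemma \ref{gonal}, duality shows that $\OO(s)$ is the only summand of $f_*M$ with sections. Thus $M=sF+D$, where $F$ is a fibre of $f$ and $D$ is the base locus of $|M|$. By semicontinuity we may take $f$ and $D$ general. Let $\mathcal T_k\subset\mathcal W$ be the resulting irreducible family. Its general curve has gonality greater than $4$ when $k\ge5$. For $k=4$ we have $\deg D=\delta$, and
\begin{equation}\label{T4}
\dim\mathcal T_4=2g+3+\delta=\lambda+(s-1)(r-5)-\delta\ge\lambda.
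\end{equation}

\begin{lem}\label{tangent}
At a general point of $\mathcal T_k$, the tangent space to $\mathcal W$ has dimension $\lambda+(s-1)\max(0,r+3-2k)$.
\end{lem}
\begin{proof}
Let $t$ be the function defining $f$. Then $H^0(M)$ is the space of polynomials in $t$ of degree at most $s$. Also $H^0(L)=\bigoplus_{i\ge2}\mathbb C[t]_{\le a_i}\,\omega_i$, with the $\omega_i$ independent over $\mathbb C(t)$. Write an element of $H^0(M)\otimes H^0(L)$ as
$$\phi(T)=\sum\phi_i(T,t)\,\omega_i,$$
where $\phi_i$ has bidegree at most $(s,a_i)$. It lies in $\ker\mu$ exactly when $\phi(t)=\phi'(t)=0$, that is, when $(T-t)^2$ divides every $\phi_i$. Hence $\dim\ker\mu=(s-1)\sum\max(0,a_i-1)$. The formula follows because the $a_i$ are balanced.
\end{proof}

\begin{lem}\label{obstr}
If $\delta\le s-1$ or $\delta=2s-1$, then $\mathcal T_4$ is dense in a component of $\mathcal W$.
\end{lem}
\begin{proof}
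For $\delta=0$ this follows from Lemma \ref{tangent} and \eqref{T4}. Let $\delta>0$, so that $r\ge6$. Take a general point of $\mathcal T_4$, with $F=t^{-1}(\infty)$, $D=p_1+\dots+p_\delta$ and $t_i=t(p_i)$.

We first check that the $\delta$ functionals $\phi\mapsto\phi''(t)(p_i)$ are independent on $\ker\mu$. Here values are taken in the fibres of $L$. We use the fact that a divisor $\sum m_ip_i$ supported on general points imposes as many conditions as possible on a given linear series.

If $\delta\le s-1$, this fact gives a section $\omega$ of $L-2F=K_C-(s+2)F-D$ that vanishes at no $p_i$. The elements $\phi=(T-t)^2u(T)\omega$ with $\deg u\le s-2$ then suffice.

If $\delta=2s-1$, then $r\ge8$ by \eqref{range}, so all $a_i\ge2$. In this case $\phi''(t)$ runs through $H^0(L+(s-4)F)=H^0(K_C-4F-D)$. This space has dimension $r+3s-11\ge\delta$, and we apply the same fact to $2D$.

Next we use Schiffer variations. Take an arc in $\mathcal T_4$ through our point, with parameter $\tau$ and tangent vector $\beta$, and take $\varepsilon\in\mathbb C^\delta$. On the curve over $\tau$, replace a small disc around $p_i$ by a disc with coordinate $z_i$, glued by
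$$t-t_i=z_i+\tau\varepsilon_i/z_i.$$
Give the new curve the line bundle $\OO(sF+\sum\{z_i=0\})$. This is an arc in $\mathcal P$, whose tangent vector $\xi(\beta,\varepsilon)$ depends linearly on $(\beta,\varepsilon)$. For a polynomial $u$ of degree at most $s$,
$$u(t)=u(t_i+z_i)+\tau\varepsilon_i\frac{u'(t_i+z_i)}{z_i}+\tau^2\varepsilon_i^2\frac{u''(t_i+z_i)}{2z_i^2}+O(\tau^3).$$
So $u(t)$ remains a section modulo $\tau^2$, and $\xi(\beta,\varepsilon)$ is tangent to $\mathcal W$.

The coefficient of $\tau^2$ in $\Phi$ along this arc is the obstruction to extending these sections one step further. It is represented by the double poles above. By Serre duality, its restriction to $\ker\mu$ is, up to sign,
$$\phi\longmapsto\tfrac12\sum_i\varepsilon_i^2\,\phi''(t)(p_i).$$
For $\phi\in\ker\mu$, the equation $\langle\Phi,\phi\rangle$ of $\mathcal W$ has no linear term. The expression above is therefore the value of its quadratic term at $\xi(\beta,\varepsilon)$. By the independence proved above, $\xi(\beta,\varepsilon)$ can lie in the tangent cone of $\mathcal W$ only if $\varepsilon=0$.

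In particular $\xi$ is injective. By Lemma \ref{tangent} and \eqref{T4}, it maps onto the tangent space of $\mathcal W$. So the tangent cone is supported on the tangent space of $\mathcal T_4$, and $\mathcal W$ has dimension $\dim\mathcal T_4$ at our point.
\end{proof}

For $\delta>0$ this component is generically non-reduced, by Lemma \ref{tangent}. The next construction extends the double covers of genus three curves used in \cite{K1}.

\begin{lem}\label{double}
If $\delta\le s-1$, then $\HL$ contains a linearly normal curve of gonality greater than $4$.
\end{lem}
\begin{proof}
Write $\delta=2c+\epsilon$ with $\epsilon\in\{0,1\}$. If $c=0$, let $B$ be non-hyperelliptic of genus $h=s+1$, and let $N=\OO_B$. If $c>0$, let $B$ be a general $(c+2)$-gonal curve of genus $h=s+c+2$, and let $N$ be a pencil of degree $c+2$. Put $i=h^0(N)\in\{1,2\}$.

Let $P$ be a general line bundle of degree $h+r+\epsilon-i$. Then $\eta=P-N$ is general of degree at least $r+s-2$, and $2\eta$ is very ample. Let $\pi:C\to B$ be a smooth double cover with $\pi_*\OO_C=\OO_B\oplus\eta^{-1}$. Its genus is
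$$2h-1+\deg\eta=r+3s+1+\delta=g,$$
and $\pi_*\pi^*P=P\oplus N$. For general $q\in C$, the bundle $L=\pi^*P-\epsilon q$ has degree $d$ and $r+1$ sections.

To see that $L$ is very ample, let $D'$ be an effective divisor of degree $2$, and put $D''=D'+\epsilon q$. Both $P$ and $P-\epsilon\pi(q)$ are general of degree at least $h+3$, hence very ample. If $D''$ contains no fibre of $\pi$, it embeds in $B$, and the sections of $P$ separate it. Suppose $D''$ contains a fibre $\pi^*b$. This fibre imposes two conditions, since $P\oplus N$ is globally generated. A residual point imposes one more, since $P-b$ is base-point-free.

Finally $g>2h+3$. By the Castelnuovo--Severi inequality, a map $C\to\PP^1$ of degree at most $4$ would factor through $B$. This is impossible, because $B$ has gonality at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) There is a linearly normal curve in $\HL$ of gonality greater than $4$. This follows from Lemma \ref{double} if $\delta<s$, and from Lemma \ref{gonal} with $k=5$ if $\delta\ge s$. Suppose that $\HL$ is irreducible. We show that the curves coming from $\mathcal T_4$ are dense in it, which contradicts the semicontinuity of gonality.

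If $\delta\le s-1$ or $\delta=2s-1$, this is Lemma \ref{obstr}. Otherwise put $k=4+\lfloor\delta/s\rfloor$, so that $5\le k\le r-1$. Then
$$\delta\le2(s-1)(k-4).$$
For $k=5$ this holds because $\delta\le2s-2$. For $k\ge6$ it holds because $\delta\le s(k-4)+s-1$ and $s\ge3$. By Lemma \ref{tangent} and \eqref{T4}, the tangent space to $\mathcal W$ at a general point of $\mathcal T_k$ has dimension at most $\dim\mathcal T_4$. Hence $\dim\HL\le\dim\mathcal T_4+\dim\mathrm{PGL}(r+1)$, which gives the density.

(ii) Here $x<s$ and $r\ge3s+3$. So $r\ge3x+6$ and $r>s+2x+2$. By Lemma \ref{resid}, every linearly normal curve has $M=\pi^*N$, where $\pi$ is a triple cover of a curve of genus $h=x/3$ and $\deg N=s+h$.

The branch divisor of $\pi$ has degree $2g+4-6h\ge6$. Every such cover is a limit of simply branched ones. These have monodromy $S_3$, and they form an irreducible family, by Clebsch's theorem for $h=0$ and by \cite{GHS} for $h>0$. So the pairs $(\pi,N)$ form an irreducible family. On it we always have $h^0(\pi^*N)\ge s+1$. The pairs for which equality holds and $K_C-\pi^*N$ is very ample therefore form an open subset. Thus $\HL$ is empty or irreducible.
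\end{proof}

\end{document}
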